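# The torsion of the Rumin complex on an arbitrary graded nilpotent Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haller proved that the Rumin complex of the (2,3,5) group has trivial analytic torsion in the infinite dimensional irreducible unitary representations. We prove a torsion formula for every graded nilpotent Lie group of dimension at least two, every graded coefficient module and every Hermitian metric. It expresses the logarithm of the torsion as a linear function of the scale invariant term of the character. This extends Haller's theorem to infinite families of groups and determines the torsion of all graded nilmanifolds. We also compute the individual determinants in the Schrödinger representations of the (2,3,5) group for all graded Euclidean metrics, answering a question of Haller.

## 1. Results

### 1.1 Previous work

Let $G_{235}$ be the simply connected group with brackets $[X_1,X_2]=X_3$, $[X_1,X_3]=X_4$, $[X_2,X_3]=X_5$. A graded Euclidean metric $g$ on its Lie algebra induces a metric $h_g$ on the Lie algebra cohomology. It also induces a second inner product on $\langle X_1,X_2\rangle$,
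$$b_g(X,Y)=g([X,X_3],[Y,X_3])/g(X_3,X_3).$$
The best previous results known to me are the following, all due to Haller.

* The torsion of the Rumin complex of $G_{235}$ is $1$ in the generic representations for all Hermitian metrics, and in the Schrödinger representations for the metrics $h_g$ [H1, Theorem 4].
* In the Schrödinger representations, the individual determinants are known when $b_g$ is proportional to $g$ [H1, Theorem 3]. Whether the same values hold for all $g$ is left open there.
* On nilmanifolds $\Gamma\backslash G_{235}$ with the metrics $h_g$, the torsion twisted by a nontrivial unitary character is $1$. For every unitary twist, the associated norm equals the Ray–Singer norm [H2].

The paper [H1] also treats abelian groups and the three dimensional Heisenberg group. For contact manifolds see [RS, AQ]. All these works concern Lie algebras with pure cohomology.

### 1.2 Setting

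Let $G$ be simply connected with Lie algebra $\mathfrak g=\bigoplus_{j\ge1}\mathfrak g_j$, where $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$ and $2\le\dim\mathfrak g<\infty$. Let $\delta_t$ denote the dilations.

Let $V=\bigoplus_{a\in\mathbb Z}V_a$ be a finite dimensional complex $\mathfrak g$-module with $\mathfrak g_jV_a\subset V_{a-j}$. Give $\mathfrak g_j^*$ weight $j$, and let $W$ be the weight operator on $E^q=H^q(\mathfrak g;V)$. Fix any Hermitian metrics $h=(h_q)$ on the spaces $E^q$.

The de Rham differential $d$ on $C^\infty(G)\otimes\bigwedge\mathfrak g^*\otimes V$ and the Rumin differential $D$ on $C^\infty(G)\otimes E$ are matrices over $U(\mathfrak g)$. We use two standard properties [Ru, DH1].

* The block of $D$ from weight $a$ to weight $b$ is homogeneous of degree $b-a$, and vanishes unless $b>a$.
* There are matrices $L,P$ over $U(\mathfrak g)$, preserving the form degree, with
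$$dL=LD,\qquad Pd=DP,\qquad PL=1.\tag{1}$$

Call a unitary representation $\Pi$ of $G$ *admissible* if it is of one of two kinds:

* a nontrivial irreducible representation;
* the orthogonal complement $\Pi_{\Gamma,\chi}$ of the invariant vectors in $\operatorname{Ind}_\Gamma^G\chi$, where $\Gamma$ is a lattice and $\chi$ is a finite dimensional unitary representation of $\Gamma$.

In both cases $\Pi$ is a Hilbert sum of nontrivial irreducibles.

Write $\operatorname{FP}$ for the constant Laurent coefficient at $s=0$. We consider two regularizations of the torsion $\tau(\Pi)$. The required meromorphic continuations are proved in §4.

**(Z)** Suppose the cohomology is *pure*, meaning that $W=N_q$ on $E^q$ with $N_0<N_1<\cdots$. Let $\zeta_q(s)$ be the sum of $\lambda^{-s}$ over the nonzero singular values $\lambda$ of $\Pi(D_q)$. Put
$$\log{\det}_*|\Pi(D_q)|=-\operatorname{FP}s^{-1}\zeta_q(s),\qquad \tau(\Pi)=\prod_q\bigl({\det}_*|\Pi(D_q)|\bigr)^{(-1)^q}.$$
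This is the definition of [H1] for irreducible $\Pi$. For $\Pi_{\Gamma,\chi}$ it is the torsion of the nilmanifold as defined in [H2].

**(R)** In general, choose a scalar positive Rockland operator $R$, for instance a sub-Laplacian if $\mathfrak g_1$ generates $\mathfrak g$. Let $m$ be its degree and put $\Lambda=\Pi(R)^{1/m}$. Following Rumin [Ru], normalize the differential to order zero by $B=\Lambda^{-W}\Pi(D)\Lambda^W$. With $\Box=B^*B+BB^*$, put
$$\log\tau(\Pi)=\tfrac12\sum_q(-1)^{q+1}q\,\operatorname{FP}\operatorname{tr}\bigl((\log\Box_q)\Lambda^{-s}\bigr).$$
This is the Ray–Singer formula with the usual determinant for operators of order zero [FG]. It requires no purity.

Theorems A and B hold for (R) with any $R$, and for (Z) whenever (Z) is defined.

### 1.3 New results

For $f\in\mathcal S(G)$ let $f_t$ be the dilate with $\Pi(f_t)=\int f(x)\Pi(\delta_tx)\,dx$. Lemma 1 below gives a finite expansion
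$$\operatorname{tr}\Pi(f_t)=\sum_{\operatorname{Re}\alpha\le0}\ \sum_{j\ge0}c_{\alpha,j}(f)\,t^\alpha\log^jt+O(t^\eta),\qquad t\to0,\tag{2}$$
with $\eta>0$ and tempered distributions $c_{\alpha,j}$. We call $\operatorname{Res}\Pi=(c_{0,j})_{j\ge0}$ the *residue* of $\Pi$. Let $w$ be the least $j$ with $\mathfrak g_j\ne0$.

**Theorem A.** There are a function $F\in\mathcal S(G\times\mathbb R)$ and a function $\gamma$ holomorphic near $0$, both independent of $\Pi$, such that every admissible $\Pi$ satisfies
$$\log\tau(\Pi)=\operatorname{FP}\ \gamma(s)\sum_j\int_0^\infty t^{s-1}\,c_{0,j}\bigl(F(\cdot,t^w)\bigr)\log^jt\,dt.\tag{3}$$
In particular, if $\operatorname{Res}\Pi=0$, then $\tau(\Pi)=1$ for all $V$ and $h$.

The functions $F$ and $\gamma$ are given in §4.2. Lemma 2 shows that the finite dimensional torsion has the same value $\tau_0$ in all nontrivial one dimensional representations.

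Call the data *real* if $V$ is the complexification of a real module and $D$, $h$ and, in case (R), $R$ are real.

**Theorem B.**

1. For every $G,V,h,\Gamma,\chi$ we have $\tau(\Pi_{\Gamma,\chi})=\tau_0^{-\dim\chi^\Gamma}$. In particular, the torsion is $1$ if $\chi$ has no invariant vectors.
2. Suppose $\mathfrak g_1$ generates $\mathfrak g$, and $\pi$ is irreducible with two dimensional coadjoint orbit. If the nilpotent Lie algebra $\pi(\mathfrak g)$ has odd step, then $\tau(\pi)=1$ for all $V$ and $h$.
3. Suppose $\mathfrak g_1$ generates $\mathfrak g$ and $\dim\mathfrak g_1=2$. Then $\tau(\pi)=1$ for all real data and every irreducible $\pi$ with two dimensional coadjoint orbit.
4. On a Heisenberg group of dimension $3$ mod $4$ with its usual grading, $\tau(\pi)=1$ for all real data and every Schrödinger representation $\pi$.

The generic representations of $G_{235}$ have step three, and $h_g$ is real. So [H1, Theorem 4] follows from parts 2 and 3 with $G=G_{235}$ and $V=\mathbb C$. On that group we gain all real metrics and all coefficient modules, including the BGG complexes of irreducible $G_2$-modules, which are pure [DH2].

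Part 3 also covers every infinite dimensional irreducible representation of the Engel group and of the standard filiform groups of all dimensions. Part 1 extends the main theorem of [H2] to all graded nilmanifolds.

For $|\beta|<1$ put $\omega(\phi)=1+\beta\cos2\phi$. Let $M_\beta$ be the monodromy matrix over $[0,\pi]$ of
$$(\omega^{1/4}y')'+\tfrac12\,\omega^{1/4}y=0,\tag{4}$$
and put $H(\beta)=-\operatorname{tr}M_\beta$. Translation by $\pi/2$ shows that $H$ is even.

**Theorem C.** Let $G=G_{235}$ and $V=\mathbb C$, and let $g$ be any graded Euclidean metric. Let $b_1,b_2$ be the eigenvalues of $b_g$ relative to $g$, and put $\beta=(b_2-b_1)/(b_1+b_2)$. In every Schrödinger representation, with the metric $h_g$,
$${\det}_*|D_0|={\det}_*|D_4|=2^{1/4},\qquad {\det}_*|D_1|={\det}_*|D_3|=2^{1/4}H(\beta)^{1/2},\qquad {\det}_*|D_2|=H(\beta).$$
Moreover,
$$H(\beta)>H(0)=2\sin\Bigl(\pi\frac{\sqrt2-1}2\Bigr)\qquad\text{for }\beta\ne0.$$
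Thus the values of [H1, Theorem 3] hold if and only if $b_g$ is proportional to $g$.

We do not compute the individual determinants in the generic representations.

**Method.** We apply a Witten deformation with parameter $\mu$. Cartan's formula, which also underlies Rumin's exactness theorem, gives an algebraic contraction of the deformed complex. This forces the logarithm of the deformed torsion to be a polynomial in $\mu$, whose constant term can be read off as $\mu\to\infty$. The use of constant terms in Witten deformations follows [BFK2]. The trace obtained by differentiating in a parameter is due to Melrose [Me].

## 2. Standard analytic facts

On a graded group, let $\mathcal S_0$ be the space of Schwartz functions all of whose moments vanish. Let $\mathcal P^k$ be the space of left invariant operators on $\mathcal S_0$ that are homogeneous of degree $k$ and have kernels smooth away from the identity. Kernels are normalized so that an operator with Schwartz kernel $f$ acts in a representation $\sigma$ as $\sigma(f)$.

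**(F1)** We have $\mathcal P^k\mathcal P^l\subset\mathcal P^{k+l}$ and $(\mathcal P^k)^*=\mathcal P^k$. The space $\mathcal P^k$ contains $R^{k/m}$ and the homogeneous differential operators of degree $k$. Each nontrivial irreducible unitary representation $\sigma$ gives a $*$-representation of these operators on its smooth vectors. For $A\in\mathcal P^0$ we have $\|\sigma(A)\|\le\|A\|_{L^2\to L^2}<\infty$.

**(F2)** Let $A$ be a square matrix over $\mathcal P^k$. If $\sigma(A)$ and $\sigma(A^*)$ are injective on smooth vectors for all such $\sigma$, then $A$ has an inverse over $\mathcal P^{-k}$. Matrices over $\mathcal P^0$ are closed under holomorphic functional calculus on $L^2$.

**(F3)** A positive Rockland matrix of differential operators has a Schwartz heat kernel. For $\psi\in C_c^\infty(0,\infty)$, the operator $\psi(R)$ has kernel in $\mathcal S_0$. In unitary representations these kernels act as the corresponding functions of the represented operators.

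For (F1) and (F2) see [CGGP], [DH1, §3] and [ES, Appendix A]. For (F3) and powers of $R$ see [FR, Chapter 4] and [DH2].

## 3. Dilated characters

**Lemma 1.** Let $\Pi$ be admissible. Then $\Pi(R)$ is invertible, and $\Pi(R)^{-M}$ is trace class for large $M$. An expansion (2) holds, with remainder bounded for all $t>0$ by $t^\eta$ times a Schwartz seminorm of $f$. For every $M$ and all $t\ge1$, $|\operatorname{tr}\Pi(f_t)|$ is bounded by $t^{-M}$ times a Schwartz seminorm of $f$.

*Proof.* The operators $\Pi(f)$ are trace class and $f\mapsto\operatorname{tr}\Pi(f)$ is tempered. This follows from Kirillov's character formula [CG, Chapter 4] in the irreducible case, and from the trace formula below in the lattice case.

By (F3), $\operatorname{tr}e^{-t\Pi(R)}$ is therefore finite and grows at most polynomially as $t\to0$. The Rockland condition excludes the eigenvalue zero. This proves the first assertion. The last assertion follows from
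$$\Pi(f_t)=t^{-mM}\Pi(R)^{-M}\Pi\bigl((R^M*f)_t\bigr).$$
It remains to prove (2) for $t\le1$.

*Lattices.* The trace of $f_t$ in $\operatorname{Ind}\chi$ is
$$\int_{\Gamma\backslash G}\sum_{g\in\Gamma}\operatorname{tr}\chi(g)\,f_t(x^{-1}gx)\,dx.$$
Since $\Gamma\backslash G$ is compact, the terms with $g\ne e$ contribute $O(t^\infty)$. With $Q$ the homogeneous dimension, we get
$$\operatorname{tr}\Pi_{\Gamma,\chi}(f_t)=\dim\chi\cdot\operatorname{vol}(\Gamma\backslash G)f(e)\,t^{-Q}-\dim\chi^\Gamma\int_Gf+O(t^\infty).\tag{5}$$

*Irreducibles.* Let $\varphi$ be the Fourier transform of $f\circ\exp$, and let $\mathcal O$ be the coadjoint orbit. Use a homogeneous strong Malcev basis. By [CG, §3.1], $\mathcal O$ is a polynomial graph $z=p(y)$ over a coordinate subspace, and its invariant measure is a multiple of $dy$. Kirillov's formula gives
$$\operatorname{tr}\Pi(f_t)=\int_{\mathcal O}\varphi(\delta_t\xi)\,d\xi=c\,t^{-a}\int\varphi(y,p_t(y))\,dy.$$
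Here $a$ is an integer and $p_t=\delta_t\circ p\circ\delta_t^{-1}$ is polynomial in $y,t,t^{-1}$.

For $\operatorname{Re}s>a$ define a tempered distribution on $\mathfrak g^*\times\mathbb R$ by
$$u_s(\psi)=\int_0^\infty t^{s-1}\int_{\mathcal O}\psi(\delta_t\xi,t)\,d\xi\,dt.$$
On $t>0$ it equals $c\,t^{s-a-1}u$, where $u$ is the Dirac distribution of $z-p_t(y)$. An algebraic automorphism of $\{t\ne0\}$ carries $u$ to the Dirac distribution of $z$. Hence $u$ is holonomic there.

The $b$-function lemma [Be, Ka] says that such a $u$ satisfies $b(s)t^su=\mathcal D(s)t^{s+1}u$. Here $b$ is a nonzero polynomial, and $\mathcal D(s)$ is a differential operator with coefficients polynomial in $y,z,t,s$. After shifting $s$ we obtain
$$b(s)u_s=\mathcal D(s)u_{s+1}$$
on $t>0$. For large $\operatorname{Re}s$ this holds everywhere. Indeed, cutting off a test function at distance $r$ from $t=0$ causes an error $O(r^{\operatorname{Re}s-a-\operatorname{ord}\mathcal D})$.

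Thus $u_s$ extends meromorphically as a tempered distribution. In each vertical strip it has finitely many poles and polynomial growth at infinity.

Let $\mathcal E$ be the vector field generating $(\xi,t)\mapsto(\delta_r\xi,rt)$. Then $s\,u_s(\psi)=-u_s(\mathcal E\psi)$. Iterating this identity improves polynomial growth to rapid decay.

Now take $\psi=\varphi\otimes\psi_0$, with $\psi_0\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Apply Mellin inversion and move the contour to $\operatorname{Re}s=-\eta$, for small $\eta>0$. This gives (2) with the stated bound. ∎

We will use the elementary fact that a finite sum $\sum_{\operatorname{Re}\alpha\le0}t^\alpha p_\alpha(\log t)$, with polynomials $p_\alpha$, tends to zero as $t\to0$ only if every $p_\alpha$ vanishes. In particular, $\operatorname{Res}\Pi$ is well defined.

## 4. Proof of Theorem A

### 4.1 The deformed complex

Choose a real $0\ne\theta\in\mathfrak g_w^*$. It vanishes on $[\mathfrak g,\mathfrak g]$, so $X\mapsto X+\mu\theta(X)$ defines an algebra homomorphism $U(\mathfrak g)\to U(\mathfrak g)[\mu]$. Apply it to $d,D,L,P$ and keep the same letters. The identities (1) persist.

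We regard $\mu$ as $-i\partial_v$ on $\tilde G=G\times\mathbb R_v$, where $v$ has weight $w$. The deformed $D$ then has the same homogeneity as before. Put $\Pi_\mu=\Pi\otimes e^{i\mu v}$ for $\mu\in\mathbb R$.

The value of $R$ in the character $e^{i\mu\theta}$ of $G$ is a homogeneous polynomial in $\mu$ of degree $m/w$, positive for $\mu\neq0$. So $m/w$ is an even integer, and $R+\mu^{m/w}$ is a positive Rockland operator on $\tilde G$. From now on
$$\Lambda=(R+\mu^{m/w})^{1/m}.$$
In case (Z), we choose any $R$ as an auxiliary operator.

**Lemma 2.**

(a) If $\pi$ is irreducible and infinite dimensional, then $\pi_\mu(D)$ has a contraction $K=\pi_\mu(P)K_0\pi_\mu(L)$, where $K_0$ is a constant matrix independent of $\mu$.

(b) If $\pi$ is one dimensional and $\pi_\mu$ is nontrivial, then $\pi_\mu(D)$ is exact. Its torsion is a constant $\tau_0$, independent of $\pi$ and $\mu$. This torsion is unchanged by conjugation with $c^W$, $c>0$.

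*Proof.* For $Z\in\mathfrak g$, Cartan's formula reads
$$d\iota_Z+\iota_Zd=Z+\mu\theta(Z)+\mathcal N_Z,$$
where $\mathcal N_Z$ is the nilpotent action of $Z$ on $\bigwedge\mathfrak g^*\otimes V$. Suppose $Z+\mu\theta(Z)$ acts as a scalar $z\ne0$. Then $z+\mathcal N_Z$ is invertible and commutes with $d$. By (1),
$$K=P\iota_Z(z+\mathcal N_Z)^{-1}L\quad\text{satisfies}\quad DK+KD=1.$$

(a) Take the last term of the lower central series not annihilated by $\pi$, and choose $Z$ in it with $\pi(Z)\ne0$. By Schur's lemma $\pi(Z)$ is scalar. Since $\pi$ is not one dimensional, $Z\in[\mathfrak g,\mathfrak g]$. Hence $\theta(Z)=0$, and $z$ is independent of $\mu$.

(b) The same formula shows that $D$, evaluated at any nonzero $\xi\in(\mathfrak g/[\mathfrak g,\mathfrak g])^*_{\mathbb C}\cong\mathbb C^r$, is exact. The complex $\pi_\mu(D)$ corresponds to $\xi=\pi|_{\mathfrak g}+\mu\theta$. This is nonzero because $\pi|_{\mathfrak g}$ is imaginary and $\mu\theta$ is real.

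The torsion is the absolute value of the determinant of this exact complex in orthonormal bases. Locally that determinant is an alternating product of nonzero minors. It is therefore a nowhere vanishing regular function on $\mathbb C^r\setminus\{0\}$. Since $\dim\mathfrak g\ge2$, we have $r\ge2$. So this function and its inverse extend to polynomials, and it is constant.

Conjugation by $c^W$ changes the torsion by $c^{\pm\operatorname{str}W}$. The Laurent polynomial
$$\operatorname{str}(x^W|E)=\Bigl(\sum_ax^a\dim V_a\Bigr)\prod_j(1-x^j)^{\dim\mathfrak g_j}$$
vanishes at least to second order at $x=1$. Therefore
$$\operatorname{str}W=0.\tag{6}$$
∎

### 4.2 The deformed torsion

We treat the two regularizations together.

* In case (Z), let $\kappa$ be a common multiple of the numbers $N_{q+1}-N_q$. Put $C=D$, $a_q=\kappa/(N_{q+1}-N_q)$ and $n_q=N_q/2\kappa$.
* In case (R), put $C=\Lambda^{-W}D\Lambda^W$, $a_q=1$ and $n_q=q/2$.

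In both cases $(n_{q+1}-n_q)a_q=\frac12$. On $\tilde G$ define
$$A_q=(C_{q-1}C_{q-1}^*)^{a_{q-1}}+(C_q^*C_q)^{a_q}.$$
This is a matrix over $\mathcal P^{2\kappa}$ in case (Z), and over $\mathcal P^0$ in case (R).

In a nontrivial irreducible representation of $\tilde G$, a smooth vector killed by $A_q$ is killed by $C$ and $C^*$. It then vanishes, by Lemma 2. So $A_q$ is invertible by (F2). In case (R), $\log A_q$ is also a matrix over $\mathcal P^0$.

Let all operators act in $\Pi_\mu$, and put
$$\ell_q(\mu)=\begin{cases}-\operatorname{FP}s^{-1}\operatorname{tr}A_q^{-s}&\text{(Z)},\\ \operatorname{FP}\operatorname{tr}\bigl((\log A_q)\Lambda^{-s}\bigr)&\text{(R)},\end{cases}\qquad T(\mu)=\sum_q(-1)^{q+1}n_q\ell_q(\mu).$$
Then $T(0)=\log\tau(\Pi)$. In case (Z) this follows from the identity
$$\operatorname{tr}A_q^{-s}=\zeta_{q-1}(2a_{q-1}s)+\zeta_q(2a_qs)\qquad(\mu=0),\tag{7}$$
which also reduces the continuation of $\zeta_q$ to that of $\operatorname{tr}A_q^{-s}$.

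Define $\Phi$ and $\gamma$ as follows.

* In case (Z), $\Phi$ is the kernel of $\sum_q(-1)^qN_q\operatorname{tr}_{E^q}e^{-A_q}$, and $\gamma(s)^{-1}=\int_0^\infty x^{s/2\kappa}e^{-x}dx$.
* In case (R), fix a nonzero $\psi\ge0$ in $C_c^\infty(0,\infty)$. Then $\Phi$ is the kernel of $\frac12\sum_q(-1)^{q+1}q\operatorname{tr}_{E^q}(\log A_q)\psi(\Lambda)$, and $\gamma(s)^{-1}=\int_0^\infty x^{s-1}\psi(x)dx$.

By (F1)–(F3), $\Phi\in\mathcal S(\tilde G)$. Put $F(x,u)=\int\Phi(x,v)e^{iuv}dv$. Homogeneity and the Mellin transform give
$$T(\mu)=\operatorname{FP}\ \gamma(s)\int_0^\infty t^{s-1}\operatorname{tr}\Pi\bigl(F(\cdot,t^w\mu)_t\bigr)\,dt.\tag{8}$$

The functions $f_{\alpha,j}(u)=c_{\alpha,j}(F(\cdot,u))$ are Schwartz. By Lemma 1,
$$\operatorname{tr}\Pi(F(\cdot,u)_t)=\sum_{\alpha,j}f_{\alpha,j}(u)\,t^\alpha\log^jt+r(t,u),\qquad|\partial_u^lr|\le C_{l,M}\,t^\eta(1+|u|)^{-M},\tag{9}$$
for all $t>0$ and all $l,M$.

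Split the integral in (8) at $t=1$. The part over $[1,\infty)$ is entire in $s$ and smooth in $\mu$, by Lemma 1. On $(0,1]$, use (9) and Taylor's formula for $f_{\alpha,j}$. This continues the integral meromorphically to $\operatorname{Re}s>-\eta$, smoothly in $\mu$, with poles of bounded order in a fixed finite set.

The same argument applies to each $q$ separately. Hence all our definitions make sense, each $\ell_q$ is smooth on $\mathbb R$, and $\partial_\mu$ commutes with $\operatorname{FP}$.

### 4.3 The function $T$ is a polynomial

**Step 1: a trace.** Let $\mathcal H^r$, $r\in\mathbb Z$, be the Hilbert scale of $\Pi(R)^{1/m}$. Say that a family $X(\mu)$ has *order* $k$ if, for all $r$ and all $j\ge0$, the derivative $\partial_\mu^jX$ is a norm-smooth family of bounded maps $\mathcal H^{r+k-jw}\to\mathcal H^r$. Orders add under composition. A prime denotes $\partial_\mu$.

Elements of $U(\mathfrak g)[\mu]$ that are homogeneous of degree $k$ have order $k$, by (F1). The family $\Lambda^z$ has order $k$ when $\operatorname{Re}z\le k$, by the spectral theorem. Thus $A_q$ has order $2\kappa$ or $0$.

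By (F1) and (F2), $A_q$ is invertible between the corresponding spaces $\mathcal H^r$ for every $\mu$. The formula $(A^{-1})'=-A^{-1}A'A^{-1}$ shows that $A_q^{-1}$ has the opposite order. In case (R), the same reasoning applies to $(z-A_q)^{-1}$ for $z$ outside the spectrum of $A_q$ on $L^2(\tilde G)$. So $\log A_q$ has order $0$.

By Lemma 1, operators of sufficiently negative order are trace class. Put
$$\operatorname{Tr}X=\operatorname{tr}\partial_\mu^NX.$$
The orders of all families used below, and the degrees of those polynomial in $\mu$, are bounded independently of the irreducible summand of $\Pi$ considered. We can therefore fix one large $N$ with the following properties, for $\Pi$ and all its summands.

* $\operatorname{Tr}$ is defined on these families and vanishes on the polynomial ones.
* $\operatorname{Tr}(XY)=\operatorname{Tr}(YX)$.

For the second property, apply Leibniz's rule. In each term $X^{(j)}Y^{(N-j)}$ the total order is so negative that the two factors can be exchanged under the trace. We write $\operatorname{Str}$ for the associated supertrace.

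**Step 2: variation of a determinant.** We claim that
$$\partial_\mu^{N+1}\ell_q=\operatorname{Tr}(A_q^{-1}A_q').\tag{10}$$

In case (R), for large $\operatorname{Re}s$,
$$\partial_\mu^{N+1}\operatorname{tr}\bigl((\log A)\Lambda^{-s}\bigr)=\operatorname{Tr}\Bigl(\bigl((\log A)\Lambda^{-s}\bigr)'\Bigr).$$
The right side is holomorphic for $\operatorname{Re}s>-1$ and equals $\operatorname{Tr}((\log A)')$ at $s=0$. Now use
$$(\log A)'=\frac1{2\pi i}\oint\log z\,(z-A)^{-1}A'(z-A)^{-1}dz$$
and cyclicity to obtain (10).

In case (Z), for large $\operatorname{Re}s$,
$$\partial_\mu^{N+1}\operatorname{tr}A^{-s}=-s\operatorname{Tr}(A^{-s-1}A').$$
It suffices to show that $A^{-s-1}$ has order $0$, holomorphically for $\operatorname{Re}s>-1$. Locally in $\mu$, write it as the Cauchy integral of $z^{-s-1}\mathcal R$, where $\mathcal R=(z-A)^{-1}$, along a vertical line between $0$ and the spectrum.

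Powers of $A$ define the same Hilbert scale, by invertibility and interpolation. So $\mathcal R$ is $O(|z|^{-1})$ on $\mathcal H^r$ and $O(1)$ as a map $\mathcal H^r\to\mathcal H^{r+2\kappa}$. The derivative $\partial_\mu^j\mathcal R$ is a sum of products
$$\mathcal R\,(A^{(j_1)}\mathcal R)\cdots(A^{(j_l)}\mathcal R),\qquad j_1+\dots+j_l=j.$$
It is therefore $O(|z|^{-1})$ as a map $\mathcal H^{r-jw}\to\mathcal H^r$. The Cauchy integral converges in all the required norms, which proves (10).

**Step 3: variation of the torsion.** Put $S_q=A_q^{-1}(C_q^*C_q)^{a_q-1}C_q^*$. The operator $A$ commutes with $C$ and $C^*$, so $CS+SC=1$. By cyclicity,
$$\operatorname{Tr}\Bigl(A_q^{-1}\bigl((C_q^*C_q)^{a_q}\bigr)'\Bigr)=\operatorname{Tr}\Bigl(A_{q+1}^{-1}\bigl((C_qC_q^*)^{a_q}\bigr)'\Bigr)=2a_q\operatorname{Re}\operatorname{Tr}(S_qC_q').$$
Together with (10) and $(n_{q+1}-n_q)a_q=\frac12$, this yields
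$$\partial_\mu^{N+1}T=\operatorname{Re}\operatorname{Str}(SC').\tag{11}$$

**Step 4: vanishing.** The right side of (11) is an absolutely convergent sum over the irreducible summands $\pi$ of $\Pi$. A one dimensional summand contributes zero, by Lemma 2(b) and (11) applied to that summand.

Let $\pi$ be infinite dimensional, and let $K$ be as in Lemma 2(a). Put $\hat K=K$ in case (Z), and $\hat K=\Lambda^{-W}K\Lambda^W$ in case (R). Both $S$ and $\hat K$ are contractions of $C$. With $Y=S\hat K$ we therefore have $\hat K-S=CY-YC$. Since $CC'+C'C=0$,
$$(\hat K-S)C'=C(YC')+(YC')C.$$
This is a supercommutator, so $\operatorname{Str}(SC')=\operatorname{Str}(\hat KC')$.

In case (Z), the last expression is $\operatorname{Str}(KD')$. It vanishes because $KD'$ is polynomial in $\mu$.

In case (R), put $U=W\Lambda^{-1}\Lambda'$. Then $C'=\Lambda^{-W}D'\Lambda^W+CU-UC$. Hence
$$\operatorname{Str}(\hat KC')=\operatorname{Str}(KD')+\operatorname{Str}\bigl((\hat KC+C\hat K)U\bigr)=\operatorname{str}(W)\operatorname{Tr}(\Lambda^{-1}\Lambda'),$$
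which vanishes by (6).

Thus $\partial_\mu^{N+1}T=0$, and $T$ is a polynomial.

### 4.4 The constant term

Put $\mu=\rho^w$ with $\rho\to\infty$. Insert (9) into (8) and substitute $t\mapsto t/\rho$. The remainder gives an integral that is holomorphic at $s=0$, with value $O(\rho^{-\eta})$. Hence
$$T(\rho^w)=\sum_{\alpha,j}\operatorname{FP}\ \gamma(s)\rho^{-s-\alpha}\int_0^\infty t^{s+\alpha-1}(\log t-\log\rho)^jf_{\alpha,j}(t^w)\,dt+O(\rho^{-\eta}).$$
The sum has the form $\sum_\alpha\rho^{-\alpha}p_\alpha(\log\rho)$ with polynomials $p_\alpha$, and $p_0(0)$ is the right side of (3).

On the other hand, $T(\rho^w)$ is a polynomial in $\rho$ with constant term $T(0)$. By uniqueness of such expansions, $p_0=T(0)=\log\tau(\Pi)$. This proves Theorem A. ∎

## 5. Proof of Theorem B

**Part 1.** By (5), the only nonzero component of the residue is $c_{0,0}(f)=-\dim\chi^\Gamma\int_G f$. Formula (8) also holds for the trivial representation of $G$ at $\mu=1$. By Lemma 2(b), it then reads
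$$\log\tau_0=\operatorname{FP}\ \gamma(s)\int_0^\infty t^{s-1}\int_GF(x,t^w)\,dx\,dt.$$
Comparison with (3) proves the claim.

**Part 2.** The representation $\pi$ is induced from a polarization $\mathfrak p$ of codimension one. Such a subalgebra is an ideal containing $[\mathfrak g,\mathfrak g]=\bigoplus_{j\ge2}\mathfrak g_j$. Choose $X\in\mathfrak g_1\setminus\mathfrak p$. Then $\pi$ acts on $L^2(\mathbb R)$ by
$$\pi(X)=\partial_x,\qquad\pi(Y)=ip_Y(x)\quad(Y\in\mathfrak p),$$
with real polynomials $p_Y$.

Let $k\ge1$ be the largest degree of $p_Y$ for $Y\in\mathfrak p\cap\mathfrak g_1$. Since $\mathfrak g_1$ generates, $\deg p_Y\le k-j+1$ for $Y\in\mathfrak p\cap\mathfrak g_j$, and $\pi(\mathfrak g)$ has step $k+1$.

Let $Y$ run through a homogeneous basis of $\mathfrak p$, with weights $j(Y)$. Put $t=\varepsilon^k$. Kirillov's formula and a rescaling give
$$\operatorname{tr}\pi(f_t)=\frac1{2\pi}\iint\varphi\bigl(ty,(t^{j(Y)}p_Y(x))_Y\bigr)dx\,dy=\frac{\varepsilon^{-k-1}}{2\pi}J(\varepsilon),$$
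where
$$J(\varepsilon)=\iint\varphi\bigl(y,(\varepsilon^{kj(Y)}p_Y(x/\varepsilon))_Y\bigr)dx\,dy.$$
Each $\varepsilon^{kj(Y)}p_Y(x/\varepsilon)$ is a homogeneous polynomial of degree $kj(Y)$ in $(x,\varepsilon)$. One of them has the form $cx^k+(\text{lower powers of }x)$ with a constant $c\ne0$. So $J$ is smooth on $\mathbb R$. The residue has no logarithmic terms, and $2\pi c_{0,0}(f)$ is the Taylor coefficient of $\varepsilon^{k+1}$ in $J$.

If the step is odd, then $k$ is even, and the substitution $x\mapsto-x$ shows that $J$ is even. Thus $\operatorname{Res}\pi=0$, and Theorem A applies.

**Part 3.** For real data, complex conjugation gives $\tau(\bar\pi)=\tau(\pi)$. By (3), it suffices to prove
$$\operatorname{Res}\bar\pi=-\operatorname{Res}\pi.\tag{12}$$

By part 2 we may assume that $k$ is odd. Now $\mathfrak p\cap\mathfrak g_1=\mathbb RY$ and $\mathfrak g_2=\mathbb R[X,Y]$. Take $X,Y,[X,Y]$ as the first three coordinates on $\mathfrak g^*$, and put $q_\varepsilon(x)=\varepsilon^kp_Y(x/\varepsilon)$.

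The third argument of $\varphi$ in $J$ is $\varepsilon^{k+1}\partial_xq_\varepsilon$. All later arguments are divisible by $\varepsilon^{2k+2}$. With $\Psi(v)=\int\varphi(y,v,0)\,dy$ we obtain
$$J(\varepsilon)=\int\Psi(q_\varepsilon(x))\,dx+\varepsilon^{k+1}\operatorname{sgn}(c)\iint\partial_3\varphi(y,v,0)\,dy\,dv+O(\varepsilon^{k+2}).$$

The polynomial $q_\varepsilon-cx^k$ is homogeneous of degree $k$ in $(x,\varepsilon)$. So the coefficient of $\varepsilon^{k+1}$ in the first integral is a linear combination of
$$\int\Psi^{(l)}(cx^k)\,x^{kl-k-1}dx=\text{const}\cdot\int_{\mathbb R}\Psi^{(l)}(v)\,v^{l-2}dv,\qquad l\ge2.$$
These vanish by integration by parts.

The residue is therefore a multiple of $\iint\partial_3\varphi(y,v,0)\,dy\,dv$. Passing to $\bar\pi$ replaces $\varphi(\xi)$ by $\varphi(-\xi)$, which reverses its sign. This proves (12).

**Part 4.** In dimension $2n+1$, the Schrödinger representation $\rho_\hbar$ satisfies
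$$\operatorname{tr}\rho_\hbar(f_t)=(2\pi|\hbar|t^2)^{-n}\int\varphi(y,t^2\hbar)\,dy.$$
Its residue is $\operatorname{sgn}(\hbar)^n$ times a fixed distribution. For odd $n$, (12) holds. ∎

**Remark (the torsion is not always trivial).** In case (Z), replacing $h_0$ by $c^2h_0$ multiplies $\tau$ by $c^{-\zeta_0(0)}$, provided $\zeta_0$ is regular at zero.

* On $G_{235}$, in the notation of §6, give $E^1$ the non-real metric $\alpha|u_+|^2+(1-\alpha)|u_-|^2$, with $0<\alpha<1$ and $\alpha\ne\frac12$. In $\rho_1$, the operator $D_0^*D_0$ has eigenvalues $n+\alpha$, $n\ge0$. Thus $\zeta_0(0)=\frac12-\alpha\ne0$.
* On the five dimensional Heisenberg group, the standard sub-Laplacian in $\rho_1$ has eigenvalues $2n$ with multiplicity $n$, $n\geq1$. Thus $\zeta_0(0)=-\frac1{12}$.

So the reality hypothesis in part 3 and the dimension hypothesis in part 4 cannot be dropped.

## 6. Proof of Theorem C

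### 6.1 Reduction to a Jacobi matrix

We use three facts from [H1]: ${\det}_*|D_0|=2^{1/4}$, the duality ${\det}_*|D_q|={\det}_*|D_{4-q}|$, and the value of ${\det}_*|D_1|$ at $\beta=0$. Since $\tau=1$, the formulas in Theorem C follow once we show that
$$({\det}_*|D_1|)^2=\sqrt2\,H(\beta).\tag{13}$$
At $\beta=0$ this is Haller's value, because $H(0)=-2\cos(\pi/\sqrt2)$.

By [H1, §3.3], we may choose $X_1,X_2$ so that $h_1$ is the identity matrix and $h_2$ is a positive multiple of $\operatorname{diag}(1+\beta,1,1-\beta)$.

Positive scalar factors in $D_1$ do not affect its determinant. Indeed, the value of $\operatorname{tr}A_q^{-s}$ at $s=0$, $\mu=0$ is $c_{0,0}$ applied to the matrix trace of the heat kernel on $G$. Complex conjugation preserves this value, and reverses its sign by (12). So it vanishes, and (7) gives $\zeta_q(0)=0$ for all $q$.

We may therefore assume that $h_2=\operatorname{diag}(1+\beta,1,1-\beta)$ and $\hbar=1$. Then $X_1=\partial_x$, $X_2=ix$, $X_3=i$ and $X_4=X_5=0$.

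For $u=(u_1,u_2)$ put $f=X_1u_2-X_2u_1$ and $v_j=X_jf-X_3u_j$. The formula for $D_1$ in [H1, §3.3] becomes
$$D_1u=(X_1v_1,\ \sqrt2X_2v_1,\ X_2v_2),\qquad\text{and}\qquad X_2v_1=X_1v_2.$$
Let $\Delta=-\partial_x^2+x^2$ and $u_\pm=(u_1\pm iu_2)/\sqrt2$, and define $v_\pm$ likewise. Then
$$\begin{aligned}\|D_1u\|^2&=(1+\beta)\langle v_1,\Delta v_1\rangle+(1-\beta)\langle v_2,\Delta v_2\rangle\\&=\langle v_+,\Delta v_+\rangle+\langle v_-,\Delta v_-\rangle+2\beta\operatorname{Re}\langle v_+,\Delta v_-\rangle.\end{aligned}\tag{14}$$

With $a=(x+\partial_x)/\sqrt2$ we have
$$iv_+=u_+-a^*(au_++a^*u_-),\qquad iv_-=u_-+a(au_++a^*u_-).$$
Let $\psi_n$ be the Hermite basis, so that $a\psi_n=\sqrt n\,\psi_{n-1}$ and $\Delta\psi_n=(2n+1)\psi_n$. In the $\pm$ components, the vectors $(\sqrt{n+1}\,\psi_{n+1},-\sqrt n\,\psi_{n-1})$, $n\ge0$, have $v=0$.

Their orthogonal complement has an orthonormal basis $u^{(n)}$, $n\in\{-1,1,2,3,\dots\}$. It is given by $u^{(-1)}=(\psi_0,0)$, with $iv^{(-1)}=(\psi_0,0)$, and for $n\ge1$ by
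$$u^{(n)}=\frac{(\sqrt n\,\psi_{n+1},\ \sqrt{n+1}\,\psi_{n-1})}{\sqrt{2n+1}},\qquad iv^{(n)}=\sqrt{2n+1}\,\bigl(-\sqrt n\,\psi_{n+1},\ \sqrt{n+1}\,\psi_{n-1}\bigr).$$

In this basis the form (14) has diagonal entries $(2n+1)((2n+1)^2-2)$. The only other entries join $n$ and $n+2$. They are real, with squares
$$\beta^2\,n(n+3)(2n+1)(2n+5)(2n+3)^2.$$
Both formulas also hold for $n=-1$.

Reindex by $k=n+\frac12$ for even $n$, and by $k=-(n+\frac12)$ for odd $n$. This is a bijection onto $\frac12+2\mathbb Z$. After changing signs of basis vectors, $D_1^*D_1$ restricted to the span of the $u^{(n)}$ becomes
$$\mathcal A_\beta e_k=d_ke_k+\beta(o_ke_{k+2}+o_{k-2}e_{k-2}),$$
where
$$d_k=8\bigl|k(k^2-\tfrac12)\bigr|,\qquad o_k=4\sqrt{k(k+2)(k+1)^2(k-\tfrac12)(k+\tfrac52)}.$$
The even and odd chains meet at the link $o_{1/2}=0$. By (14), $\mathcal A_\beta\ge(1-|\beta|)\mathcal A_0>0$.

Identify $e_k$ with $e^{ik\phi}$. These functions form a basis of the sections of the flat line bundle over $\mathbb R/\pi\mathbb Z$ defined by $y(\phi+\pi)=iy(\phi)$. For large $|k|$, each of $d_k,o_k,o_{k-2}$ is $|k|^3$ times a convergent power series in $1/k$, the same series for both signs of $k$.

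So $\mathcal A_\beta$ is a classical elliptic pseudodifferential operator with principal symbol $8\omega|\xi|^3$, and
$$({\det}_*|D_1|)^2={\det}_\zeta\mathcal A_\beta.$$

### 6.2 Comparison with a Hill operator

On the same bundle consider
$$\mathcal L_\beta=-\omega\partial_\phi^2-\tfrac14\omega'\partial_\phi-\tfrac12\omega.$$
The equation $\mathcal L_\beta y=0$ is (4). The substitution $dx=\omega^{-1/2}d\phi$ and conjugation by $\omega^{1/8}$ turn $\mathcal L_\beta$ into a Hill operator $-\partial_x^2+U(x)$ with real periodic $U$. They preserve the spectrum, the multiplier $i$ and the trace of the monodromy.

The zeta determinant of a Hill operator with multiplier $e^{i\vartheta}$ and monodromy $M$ is $\operatorname{tr}M-2\cos\vartheta$ [Fo, BFK1]. Taking a non-real spectral cut, we get
$${\det}_\zeta\mathcal L_\beta=-H(\beta).\tag{15}$$

A direct calculation gives
$$\mathcal L_\beta e_k=(k^2-\tfrac12)e_k+\tfrac\beta2(k+1)(k-\tfrac12)e_{k+2}+\tfrac\beta2(k-1)(k+\tfrac12)e_{k-2}.$$

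Let $Q_\beta$ be either $\mathcal A_\beta$ or $\mathcal L_\beta$. Then $Q_\beta=(1+\beta\mathcal T)Q_0$, where $\mathcal T$ is bounded and tridiagonal with zero diagonal. In both cases
$$\mathcal T_{k,k+2}\mathcal T_{k+2,k}=\frac{(k+1)^2(k-\frac12)(k+\frac52)}{4(k^2-\frac12)((k+2)^2-\frac12)}.\tag{16}$$
The absolute values in $d_k$ cause no discrepancy. On $\frac12+2\mathbb Z$, the expression $k(k^2-\frac12)$ changes sign only across the link where $o_k=0$.

For small $\beta$ put
$$X=(\partial_\beta Q_\beta)Q_\beta^{-1}=\sum_{j\ge0}(-\beta)^j\mathcal T^{j+1}.$$
A closed walk on a line crosses each edge equally often in both directions. So the diagonal entries $X_{kk}$ depend only on the products (16), and they agree for the two operators.

The standard formulas for the variation of a zeta determinant and for a change of regulator [KV, Sc] give
$$\partial_\beta\log{\det}_\zeta Q_\beta=\operatorname{FP}\operatorname{tr}(XQ_\beta^{-s})=\operatorname{FP}\sum_kX_{kk}|k|^{-s}-\operatorname{res}\Bigl(X\Bigl(\frac{\log Q_\beta}{\operatorname{ord}Q_\beta}-\log|\partial_\phi|\Bigr)\Bigr).$$
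Here $\operatorname{res}$ is the Wodzicki residue, a constant times $\int\bigl(\sigma_{-1}(\phi,1)+\sigma_{-1}(\phi,-1)\bigr)d\phi$.

This residue vanishes. With $p=\operatorname{ord}Q_\beta$, the homogeneous terms of the symbol of either $Q_\beta$ satisfy
$$\sigma_{p-j}(\phi,-\xi)=(-1)^j\sigma_{p-j}(\phi,\xi).$$
Each $\xi$-derivative lowers the order by one and reverses parity. So this property passes to products, to resolvent symbols, and to the classical part of the logarithm. The operator inside $\operatorname{res}$ has order zero, so its term $\sigma_{-1}$ is odd in $\xi$.

It follows that ${\det}_\zeta\mathcal A_\beta/{\det}_\zeta\mathcal L_\beta$ is constant for small $\beta$. By (15) and the known value at $\beta=0$, equation (13) holds for small $\beta$.

Both sides of (13) are real analytic on $(-1,1)$. For the left side, this holds because $\mathcal A_\beta$ is an analytic family of positive elliptic operators. Hence (13) holds for all $|\beta|<1$.

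### 6.3 The strict inequality

We may assume $\beta>0$. Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of
$$\mathcal My=-\omega^{-1/4}(\omega^{1/4}y')',\qquad y(\phi+\pi)=e^{i\pi/\sqrt2}y(\phi).$$
Let $\mathcal F(\lambda)$ be the trace of the monodromy of $\mathcal My=\lambda y$. By Floquet theory [Ea, Chapter 2], $\mathcal F(\lambda)<2\cos(\pi/\sqrt2)$ for $\lambda_1<\lambda<\lambda_2$. Since $H(\beta)=-\mathcal F(\frac12)$, it suffices to show that $\lambda_1<\frac12<\lambda_2$.

The function $e^{i\phi/\sqrt2}$ has Rayleigh quotient $\frac12$ in $L^2(\omega^{1/4}d\phi)$. It is not an eigenfunction, because $\omega$ is not constant. Thus $\lambda_1<\frac12$.

Imposing the single condition $y(0)=0$ shows, by min–max, that $\lambda_2$ is at least the first Dirichlet eigenvalue of $\mathcal M$ on $[0,\pi]$. On that interval,
$$\mathcal M\sin\phi=\Bigl(1+\frac{\beta\cos^2\phi}\omega\Bigr)\sin\phi\ge\sin\phi.$$
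Pairing with the positive Dirichlet ground state gives $\lambda_2\ge1$. This completes the proof of Theorem C. ∎
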